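\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks, citecolor=blue, urlcolor=blue, linkcolor=blue}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Pooling and Sorting in AI Product Menus:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
\noindent When an AI infers a user's readiness to delegate from the product she buys, the provider's menu screens users and informs the AI at the same time. \citet{caro2026} characterizes the optimal deterministic menu in this setting: interface richness and autonomy rise with readiness, and active users pool only at the top. I give a shorter, self-contained proof. One elementary inequality, which says that the AI's acceptance probability is a concave function of its own integral, both orders the products and shows that pooling cannot raise profit. The proof uses no second derivatives. It needs only an increasing generalized failure rate for reliability, and it shows that the optimal menu is unique almost everywhere.
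\end{abstract}

\section{Introduction}

An AI product determines how much work a user may delegate and how well she can direct that work. Her choice of product also tells the AI something about her. In the model of \citet{caro2026}, this inference affects whether the AI agrees to act. A provider that sells one product to several user types therefore changes what the product does. For this reason, maximizing virtual surplus type by type does not automatically give an upper bound on profit.

The main result of that paper, its Theorem~1, shows that type-by-type maximization is nevertheless optimal when hazard rates are monotone and the implied prices are nonnegative. Its Lemma~1 orders the products, and its Corollary~1 verifies the price condition when the readiness density is non-decreasing. I prove all three statements from the primitives of the model.

The original proof, which is the only earlier one I know, begins with an exponential tail bound on reliability. It uses this bound to sign second derivatives that involve the slope of the reliability density. It then extends virtual profit to a function of two variables and proves convexity along a family of lines, with checks at the kinks. Repeated splitting of finite posteriors and a passage to the limit give the profit bound. A further analysis of strict convexity locates the pools.

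I replace these steps with one observation. Let $\mu(x)$ be the probability that the AI accepts when it believes readiness is $x$, and let $H(x)=\int_0^x\mu$. Then $\mu$ is a concave function of $H$, while $H$ is a convex function of $x$. The virtual return to autonomy is $H-a\mu$, where $a$ is one plus the inverse hazard rate of readiness. The tangent inequality for $\mu$ against $H$, combined with the inequalities of Chebyshev and Jensen, handles an arbitrary pool in one display. The same tangent inequality orders the products and signs the prices. Because the bound is tight only when almost every type receives a maximizing option, the location of pools follows from the ordering.

The argument also gives somewhat more. The monotone hazard rate of reliability can be weakened to an increasing generalized failure rate, a condition studied by \citet{lariviere2006}. Interface richness increases strictly below the top pool. The optimal menu is unique almost everywhere, a conclusion that \citet[Theorem~2]{caro2026} obtains under further restrictions on densities and costs.

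I take the model and the candidate menu from \citet{caro2026}. I also follow that paper in grouping buyers by product and delegation decision, in comparing a pool with the same product under revealed types, in optimizing autonomy before comparing interfaces, and in bounding prices at a fixed interface. The weak and strict monotonicity properties in my Lemma~\ref{lem:returns} have counterparts there, obtained from second derivatives. The envelope and implementation arguments are standard \citep{mussa1978,myerson1981,rochet1987}.

The remaining tools are classical as well. The concavity of $\mu$ in $H$ is the mirror image of the concavity of the total-time-on-test transform under an increasing failure rate \citep{barlowcampo1975}. It is closely related to the results on integrals of log-concave functions in \citet{bagnoli2005}. \citet{rayosegal2010} and \citet{rayo2013} use covariances to decide which types to pool. The ordering argument combines increasing differences \citep{topkis1978} with first-order conditions, in the manner of \citet{edlinshannon1998}. My contribution is to reduce the theorem to these tools.

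\section{Model}\label{sec:model}

A user privately knows her readiness $x\in[\underline x,\overline x]$, and an AI privately knows its reliability $\theta\in[\underline\theta,\overline\theta]$, where $1<\underline x<\overline x$ and $0<\underline\theta<\overline\theta$. The types are independent, with distributions $G$ and $F$. The densities $g$ and $f$ are positive and continuous on the interiors of the supports. I write $X$ for readiness as a random variable.

A product consists of an interface richness $I>0$, an autonomy ceiling $\bar q\in(0,1]$, and a price $p\ge0$. Supplying it costs $K(I)+C(\bar q)$. Both cost functions are nonnegative, strictly increasing, strictly convex, and continuously differentiable at positive arguments. In addition, $K(I)\to\infty$ as $I\to\infty$, and $C$ is continuous on $[0,1]$ with $C(0)=0$. A free baseline gives the user $1$ and the provider $0$.

After observing the purchase, the AI accepts or refuses delegation. If it accepts, the user delegates a share $q\in[0,\bar q]$. If it refuses, $q=0$. For a common precision $\kappa>0$, the expected execution loss is
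\[
\ell=\frac1{\kappa\theta I}.
\]
The user receives $1-p+q(x-1-\ell)$ and the AI receives $q(x-\ell)$. The user's payoff is linear in $q$, so after an acceptance she chooses $0$ or $\bar q$, with ties resolved in favor of $\bar q$. I say that she \emph{delegates} if she would choose $\bar q$.

Let $r$ be the mean readiness of the product's delegating buyers. The AI accepts exactly when $\ell\le r$. If the product has no delegating buyers, the AI is indifferent, and any acceptance rule may be used. For $r\ge0$, define
\begin{equation}
\mu(r,I)=\Pr(\ell\le r),\qquad
H(r,I)=\E[\max\{r-\ell,0\}]=\int_0^r\mu(s,I)\,ds.
\label{eq:muH}
\end{equation}
For $r>0$, the acceptance probability is $\mu(r,I)=1-F(1/(\kappa Ir))$. The gain of type $r$ per unit of autonomy is
\[
D(r,I)=\E[(r-1-\ell)\mathbf 1\{\ell\le r\}]=H(r,I)-\mu(r,I).
\]
A type $x$ who buys the product therefore obtains $1-p$ if she does not delegate, and
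\begin{equation}
1-p+\bar q\,[D(r,I)+\mu(r,I)(x-r)]
\label{eq:payoff}
\end{equation}
if she does.

A deterministic menu assigns each type, measurably, a product or the baseline, together with equilibrium behavior in the delegation stage. Beliefs are conditional distributions given the product. The menu is incentive compatible if no type gains by choosing another type's option and then delegating optimally. It is individually rational if every type obtains at least $1$. Subject to these constraints, the provider maximizes expected revenue less cost, denoted by $\Pi$.

Let $m(x)=[1-G(x)]/g(x)$ and $a(x)=1+m(x)$. The virtual return to autonomy and the virtual surplus are
\begin{align}
B(x,I)&=D(x,I)-m(x)\mu(x,I)=H(x,I)-a(x)\mu(x,I),\label{eq:B}\\
w(x;I,\bar q)&=\bar qB(x,I)-K(I)-C(\bar q).\label{eq:w}
\end{align}

\section{The Optimal Product Menu}\label{sec:menu}

All results use the following condition.

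\begin{assumption}\label{ass:main}
The functions $g(x)/[1-G(x)]$ and $\theta f(\theta)/[1-F(\theta)]$ are non-decreasing on the interiors of the respective supports.
\end{assumption}

\citet{caro2026} assumes that $f/(1-F)$ is non-decreasing, which implies the second condition. The converse fails. For log-uniform reliability, $\theta f/(1-F)=1/\log(\overline\theta/\theta)$ is increasing, but $f/(1-F)$ decreases on $\theta<\overline\theta/e$.

The best virtual surplus available at readiness $x$ is
\begin{equation}
W(x)=\max\Bigl\{0,\ \sup_{I>0,\ 0<\bar q\le1}w(x;I,\bar q)\Bigr\}.
\label{eq:W}
\end{equation}
Call $x$ \emph{active} if $W(x)>0$. At the endpoints of the support, $m$ takes its one-sided limits. If $m(\underline x)=\infty$, then $W(\underline x)=0$, and statements about $B$ exclude that type. Let $I^\circ$ be the unique minimizer of
\begin{equation}
K(I)+\frac{\E[1/\theta]}{\kappa I}.
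\label{eq:top}
\end{equation}
This function is strictly convex and diverges at both ends of $(0,\infty)$, so $I^\circ$ is also its only stationary point.

\begin{lemma}\label{lem:sorting}
Under Assumption~\ref{ass:main}, the active types form an upper interval, which may be empty. Every active type has a nonempty compact set of maximizing products, each determined by its interface. If $(I,\bar q)$ is maximizing for an active type $x$ and $(J,\bar q')$ is maximizing for $y>x$, then
\[
J\ge I,\qquad \bar q'\ge\bar q,\qquad \mu(y,J)\ge\mu(x,I).
\]
Moreover, $J=I$ if and only if $\bar q=\mu(x,I)=1$, and in that case $I=I^\circ$.
\end{lemma}

\begin{proof}
The argument is in the \hyperref[proof:sorting]{Appendix}.
\end{proof}

The candidate menu gives the baseline to inactive types. It gives each active type her maximizing product with the highest interface, $(I^*(x),\bar q^*(x))$. Expected delegation is $Q^*(x)=\bar q^*(x)\mu(x,I^*(x))$ for active types and $Q^*(x)=0$ for the others. With $x_0$ denoting the lower endpoint of the active interval, an active type pays
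\begin{equation}
p^*(x)=\bar q^*(x)D(x,I^*(x))-\int_{x_0}^xQ^*(t)\,dt.
\label{eq:price}
\end{equation}

\begin{theorem}\label{thm:menu}
Let Assumption~\ref{ass:main} hold and let $p^*\ge0$. The candidate menu is incentive compatible and individually rational. It maximizes profit among all deterministic menus, and its profit is $\int W\,dG$.

Its active types receive distinct products, except on one upper interval, which may be empty. On that interval, $\bar q=\mu=1$ and $I=I^\circ$. Every optimal menu agrees with the candidate for almost every type, and so has the same pooling structure up to a null set.
\end{theorem}

\begin{proof}
The argument is in the \hyperref[proof:menu]{Appendix}.
\end{proof}

To see why pooling cannot help, hold a profitable product fixed and reveal each buyer's type to the AI. Average $H$ rises because $H$ is convex. Acceptance moves toward high-readiness users, for whom the weight $a$ is small. Average acceptance may also rise, which is costly. However, the tangent inequality bounds this cost by a fraction of the gain in $H$, and profitability makes the fraction less than one.

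The same inequality verifies the price condition.

\begin{corollary}\label{cor:prices}
If Assumption~\ref{ass:main} holds and $g$ is non-decreasing, then $p^*(x)>0$ for every active $x$. All conclusions of Theorem~\ref{thm:menu} then hold.
\end{corollary}

\begin{proof}
The argument is in the \hyperref[proof:prices]{Appendix}.
\end{proof}

A non-decreasing $g$ already implies the first part of Assumption~\ref{ass:main}. Thus a non-decreasing readiness density and an increasing generalized failure rate for reliability suffice for the whole characterization.

\section{Conclusion}

The ordering of AI products and the optimality of separation have a common source. Acceptance is a concave function of its own integral, so the cost of additional acceptance never overturns the gain from higher readiness on a profitable product. The pooling argument uses only this concavity and the monotone hazard rate of readiness. It may therefore be useful in other screening problems in which a third party acts on the posterior mean of the buyer's type. I have not revisited the separate results of \citet{caro2026} on continuity of the menu and on AI precision.

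\clearpage
\appendix
\section*{Appendix}

\section{Proofs}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theHequation}{A\arabic{equation}}
\renewcommand{\theHlemma}{A\arabic{lemma}}
\setcounter{equation}{0}
\setcounter{lemma}{0}

Assumption~\ref{ass:main} holds throughout, and I suppress $I$ when it is fixed. With $z=1/(\kappa Ix)$, put
\[
\eta(x)=\frac{zf(z)}{1-F(z)}\quad\text{if }0<\mu(x)<1,
\qquad
\eta(x)=0\quad\text{if }\mu(x)=1.
\]
Where $\mu=0$, read $\eta\mu$ as zero. The assumption makes $a$ nonincreasing, and it makes $\eta$ nonincreasing on $\{\mu>0\}$. The function $\mu$ is locally absolutely continuous in each argument. Unless $z$ is an endpoint of the reliability support,
\begin{equation}
x\mu_x=I\mu_I=\eta\mu.
\label{eq:elasticity}
\end{equation}

\begin{lemma}\label{lem:tangent}
Suppose $\alpha>0$ and $H(r)>\alpha\mu(r)$. Then $\mu(r)>0$, the number $\lambda=\eta(r)/r$ satisfies $\alpha\lambda<1$, and
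\begin{equation}
\mu(x)-\mu(r)\le\lambda\,[H(x)-H(r)]\qquad\text{for all }x\ge0.
\label{eq:tangent}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
If $\mu(r)$ were zero, $H(r)$ would be zero as well. The derivative of $\mu-\lambda H$ at almost every $s$ is $[\eta(s)/s-\lambda]\mu(s)$. This is nonnegative for $s<r$ and nonpositive for $s>r$, which gives Equation~\eqref{eq:tangent}. Taking $x=0$ yields $\lambda H(r)\le\mu(r)<H(r)/\alpha$.
\end{proof}

\begin{lemma}\label{lem:pool}
Let $Y$ have any distribution on $[\underline x,\overline x]$, with $r=\E[Y]$ and $\alpha=\E[a(Y)]<\infty$. If $H(r)>\alpha\mu(r)$, then $\E[B(Y)]\ge H(r)-\alpha\mu(r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
For an independent copy $Y'$, we have $[a(Y)-a(Y')][\mu(Y)-\mu(Y')]\le0$. Taking expectations gives Chebyshev's inequality $\E[a(Y)\mu(Y)]\le\alpha\E[\mu(Y)]$. This inequality, Lemma~\ref{lem:tangent}, and Jensen's inequality for the convex function $H$ give, in turn,
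\begin{align*}
\E[B(Y)]-[H(r)-\alpha\mu(r)]
&\ge\E[H(Y)-H(r)]-\alpha\E[\mu(Y)-\mu(r)]\\
&\ge(1-\alpha\lambda)\,\E[H(Y)-H(r)]\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:returns}
Suppose $B(x,I)>0$, and let $B_I$ denote the right derivative in $I$. Then $B_I(x,I)\ge0$, and $B(x,\cdot)$ is non-decreasing on $[I,\infty)$. For every $y>x$,
\[
B(y,I)>B(x,I)\qquad\text{and}\qquad B_I(y,I)\ge B_I(x,I).
\]
The last inequality is strict if $\mu(x,I)<1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:returns}]
Let
\[
L(x)=\E[\ell\,\mathbf 1\{\ell\le x\}]=\int_0^xs\,d\mu(s)=\int_0^x\eta(s)\mu(s)\,ds.
\]
Because $\partial\ell/\partial I=-\ell/I$, Equation~\eqref{eq:muH} gives $IH_I=L$. Hence, wherever $\mu>0$,
\begin{equation}
IB_I=L-a\eta\mu.
\label{eq:BI}
\end{equation}
Monotonicity of $\eta$ gives $L(x)\ge\eta(x)H(x)$, so $IB_I\ge\eta B\ge0$. This holds at every interface with $B>0$. Once positive, $B(x,\cdot)$ therefore never decreases.

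Now apply Lemma~\ref{lem:tangent} with $r=x$ and $\alpha=a(x)$. We have $a(y)\le\alpha$, $a(y)\eta(y)\le\alpha\lambda x$, and $L(y)-L(x)\ge x[\mu(y)-\mu(x)]$. It follows that
\begin{align*}
B(y)-B(x)&\ge(1-\alpha\lambda)\,[H(y)-H(x)]>0,\\
I\,[B_I(y)-B_I(x)]&\ge(1-\alpha\lambda)\,x\,[\mu(y)-\mu(x)]\ge0.
\end{align*}
Since $f$ is positive, $\mu(y)>\mu(x)$ whenever $0<\mu(x)<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sorting}]\phantomsection\label{proof:sorting}
The proof has two steps.

\medskip\noindent\textbf{Step 1. Existence and the first-order condition.}
Let $\Psi(b)=\max_{0\le q\le1}\{qb-C(q)\}$, and let $q(b)$ be the unique maximizer. Then $\Psi'=q$. The function $q$ is continuous and non-decreasing, vanishes for $b\le0$, and is strictly increasing where $0<q<1$. Put
\[
P(x,I)=\Psi(B(x,I))-K(I).
\]
This function is continuous in $I$ and negative for $I\le1/(\kappa x\overline\theta)$. It tends to $-\infty$ as $I\to\infty$, because $B\le x$. An active type therefore has a nonempty compact set of optimal interfaces. Each has $B>0$ and determines the autonomy level $q(B)>0$. By Lemma~\ref{lem:returns}, all higher types are active too.

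The function $P(x,\cdot)$ is locally absolutely continuous, with derivative $q(B)B_I-K'$ almost everywhere. The first term is zero where $B\le0$. On $\{\mu>0\}$, the only possible kink is where $\mu$ reaches one. There $\eta$ drops to zero, so Equation~\eqref{eq:BI} shows that the derivative can only jump upward. Such a jump cannot occur at a maximum. Thus every optimal interface of an active type satisfies
\begin{equation}
q(B(x,I))\,B_I(x,I)=K'(I)>0.
\label{eq:foc}
\end{equation}

Call the pair $(x,I)$ \emph{full} if $q(B(x,I))=\mu(x,I)=1$. By Lemma~\ref{lem:returns}, a full pair remains full when $x$ or $I$ increases. At a full pair, Equation~\eqref{eq:BI} gives $B_I=\E[1/\theta]/(\kappa I^2)$, so Equation~\eqref{eq:foc} can hold only if $I=I^\circ$.

\medskip\noindent\textbf{Step 2. Comparing two types.}
Let $I$ be optimal for an active $x$, let $J$ be optimal for $y>x$, and suppose $J\le I$. At each interface, $q(B)B_I$ is non-decreasing in readiness. Indeed, it is zero while $B\le0$, and afterward it is a product of two nonnegative non-decreasing factors by Lemma~\ref{lem:returns}. Integrating from $J$ to $I$ and using optimality,
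\[
0\ge P(y,I)-P(y,J)\ge P(x,I)-P(x,J)\ge0.
\]
So $J$ is optimal for $x$ as well, and Equation~\eqref{eq:foc} holds at both $(x,J)$ and $(y,J)$. Its two factors are positive at $(x,J)$ and weakly larger at $(y,J)$, so neither changes. Since $B$ rises strictly, $q(B(x,J))=1$. Since $B_I$ does not rise, $\mu(x,J)=1$. Thus $(x,J)$ is full, hence so is $(x,I)$, and $I=J=I^\circ$.

It follows that $J\ge I$ always, with equality only if $(x,I)$ is full. Conversely, if $(x,I)$ is full, then so is $(y,J)$, and $J=I^\circ=I$. Finally, $J\ge I$ gives $\mu(y,J)\ge\mu(x,I)$ and $B(y,J)\ge B(x,I)$. The latter inequality orders autonomy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]\phantomsection\label{proof:menu}
The proof has three steps.

\medskip\noindent\textbf{Step 1. The profit bound.}
Take any incentive-compatible and individually rational menu. Participation bounds prices above, and we may assume $\Pi>-\infty$. Let $U(x)$ be the payoff of type $x$. Let $Q(x)$ equal $\bar q\mu(r,I)$, evaluated at her product, if she delegates, and zero otherwise. Any type $y$ can copy both her purchase and her delegation decision, so $U(y)\ge U(x)+Q(x)(y-x)$. Thus $U$ is convex with subgradient $Q\in[0,1]$, and
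\[
U(x)=U(\underline x)+\int_{\underline x}^xQ(t)\,dt,
\qquad
\E[U(X)]=U(\underline x)+\E[m(X)Q(X)].
\]
Eliminating prices with Equation~\eqref{eq:payoff} gives
\begin{equation}
\Pi=\E[v(X)]-[U(\underline x)-1].
\label{eq:profit}
\end{equation}
Here $v=0$ at the baseline, $v=-K(I)-C(\bar q)$ for a buyer who does not delegate, and
\[
v(x)=\bar q\,[H(r)+\mu(r)(x-r)-a(x)\mu(r)]-K(I)-C(\bar q)
\]
for a buyer who delegates.

Group the types by their option and their delegation decision. Write $\E_\tau$ for expectation conditional on the group $\tau$. In almost every delegating group, $\E_\tau[X]=r$ by Bayes' rule, and $\alpha=\E_\tau[a(X)]$ is finite because $\E[m(X)]=\int(1-G)\,dx<\infty$. Such a group has
\[
\E_\tau[v(X)]=\bar q\,[H(r)-\alpha\mu(r)]-K(I)-C(\bar q).
\]
There are three cases.
\begin{enumerate}
\item For the baseline group, $\E_\tau[v(X)]=0\le\E_\tau[W(X)]$.
\item For a delegating group with $H(r)>\alpha\mu(r)$, Lemma~\ref{lem:pool} gives
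\[
\E_\tau[v(X)]\le\E_\tau[w(X;I,\bar q)]\le\E_\tau[W(X)].
\]
\item For any other group, positive costs give $\E_\tau[v(X)]<0\le\E_\tau[W(X)]$.
\end{enumerate}
Since $U(\underline x)\ge1$, we obtain $\Pi\le\E[W(X)]$. Equality requires that $U(\underline x)=1$, that almost every buyer delegates, and that almost every type receives an option attaining $W(x)$.

\medskip\noindent\textbf{Step 2. The candidate attains the bound.}
Let $T$ be the set of active types with $\bar q^*(x)=\mu(x,I^*(x))=1$. By Lemma~\ref{lem:sorting}, $T$ is an upper interval on which $I^*=I^\circ$, and every other active type has an interface of her own. On $T$, we have $Q^*=1$ and $D(x,I^\circ)=x-1-\E[1/\theta]/(\kappa I^\circ)$, so $p^*$ is constant. Every belief $r\in T$ gives full acceptance and the same payoff in Equation~\eqref{eq:payoff}. We may therefore evaluate the product of any active type $y$ at $r=y$. Since $D\ge B>0$, its intended buyers delegate, which confirms the AI's beliefs.

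By Lemma~\ref{lem:sorting}, $Q^*$ is non-decreasing, so $U^*(x)=1+\int_{\underline x}^xQ^*(t)\,dt$ is convex with subgradient $Q^*$. From the product of an active type $y$, type $x$ obtains
\[
\max\{1-p^*(y),\ U^*(y)+Q^*(y)(x-y)\}\le U^*(x),
\]
where I use $p^*(y)\ge0$. Equality holds when $y=x$. The baseline gives $1\le U^*(x)$, with equality for inactive types. The menu is thus incentive compatible and individually rational. It has $v=W$ and $U^*(\underline x)=1$, so Equation~\eqref{eq:profit} gives $\Pi=\E[W(X)]$.

\medskip\noindent\textbf{Step 3. Uniqueness.}
All but countably many types have only one option attaining $W(x)$. For active types, consider the open interval between the lowest and highest optimal interfaces. These intervals are pairwise disjoint by Lemma~\ref{lem:sorting}, so only countably many are nonempty. For an inactive type, a product that ties with the baseline has $B>0$, so Lemma~\ref{lem:returns} makes every higher type active. At most one inactive type can have such a tie.

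By the equality conditions in Step~1, any optimal menu therefore assigns the candidate's interface and autonomy, or the baseline, to almost every type. Outside $T$, an active interface reveals the type, and the posterior at $I^\circ$ is concentrated on $T$ whenever $T$ has positive probability. Hence acceptance is as in the candidate and $Q=Q^*$ almost everywhere. Together with $U(\underline x)=1$, this gives $U=U^*$, and then $p=p^*$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prices}]\phantomsection\label{proof:prices}
Fix active types $y\le x$, and set $I=I^*(x)$ and $\bar q=\bar q^*(x)$. An optimal interface has $\mu>0$, so it exceeds $1/(\kappa\overline x\overline\theta)$. Let $k=K(1/(\kappa\overline x\overline\theta))>0$. Lemmas~\ref{lem:sorting} and~\ref{lem:returns} give
\[
\bar qB(y,I)\ge\bar q^*(y)B(y,I^*(y))>K(I^*(y))>k.
\]
Since $g$ is non-decreasing, $m(y)\ge\overline x-y\ge x-y$. Lemma~\ref{lem:tangent}, with $r=y$ and $\alpha=a(y)$, now yields
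\[
a(y)[\mu(x)-\mu(y)]\le H(x)-H(y)\le(x-y)\mu(x)\le m(y)\mu(x).
\]
Because $a-m=1$, this says that $\mu(x)\le a(y)\mu(y)$. Also, $Q^*\le1$, and $Q^*(t)\le\bar q\mu(t,I)$ for $t\le x$ by Lemma~\ref{lem:sorting}. Therefore
\begin{align*}
p^*(x)&\ge\bar q\,[H(x)-\mu(x)]-\bar q\,[H(x)-H(y)]-(y-x_0)\\
&\ge\bar qB(y,I)-(y-x_0)\ >\ k-(y-x_0).
\end{align*}
The active type $y\le x$ can be taken equal or arbitrarily close to $x_0$. Hence $p^*(x)\ge k>0$.
\end{proof}

\end{document}
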